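\documentclass[aps,twocolumn,pre,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}


\title{Maximal Work and Irreducible Dissipation of Random-Time Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A demon that starts a fixed protocol at a random time $T$ can draw work from a single reservoir, and this work is known to be bounded by the Shannon entropy $H(T)$. We show that for overdamped systems and any stopping time, counted in clock ticks, the work gain in units of the thermal energy is at most the mean harmonic number $\langle 1+1/2+\cdots+1/T\rangle$. For every first-passage time distribution, this is the exact supremum over systems and protocols. Consequently, a first-passage engine that erases its record of $T$ dissipates at least $\Prob(T>0)$ units of thermal energy per cycle. More generally, for any dynamics with detailed balance and any stopping time with a slowly varying distribution, the entropy bound can be lowered by one nat, and this constant is optimal. We also obtain the optimal first-passage bound for dynamics without detailed balance, for which the dissipation can vanish.
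\end{abstract}

\maketitle

\section{Introduction}

A growing body of work in stochastic thermodynamics concerns controllers that wait for a favourable fluctuation before acting on a small system. Examples are gambling demons, which halt a process at a well-chosen moment~\cite{neri2020,manzano}, and continuous Maxwell demons and first-passage engines, which launch a work stroke when a target is reached~\cite{ribezzi,garrahan,schmitt,archambault}.

Neri~\cite{neri2025} isolated the resource that such devices consume by studying an equilibrium system on which one fixed protocol is started at a stopping time $T$. Let $W$ be the work done on the system, $\Delta f$ the free energy difference, and $\beta$ the inverse temperature. The central inequality of Ref.~\cite{neri2025} (see also Ref.~\cite{schmitt}) bounds the work gain $\cW$ by the Shannon entropy of the distribution $p_T$ of $T$,
\begin{equation}
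\cW:=\beta\left(\Delta f-\langle W\rangle\right)\leq H(T). \label{eq:neri}
\end{equation}
As erasing the record of $T$ costs at least $H(T)/\beta$, the second law is restored. This leaves open how much work a random time with a given distribution is actually worth, and whether a random-time engine can be reversible.

Sharper inequalities exist, but they need more input than $p_T$. The relative entropy of the stopped state bounds $\cW$~\cite{esposito}, and requires the distribution of that state. Bounds that subtract the unavailable information~\cite{ashida,potts,archambault} can be tight for a given engine, and require a time-reversed experiment for each protocol. Likewise, the recent first-detection relations for quantum engines~\cite{imparato} involve the mean detection time of a reversed process with a protocol-dependent initial state.

In this paper, we find bounds that depend on $p_T$ alone and that cannot be improved. Our main result is that overdamped systems satisfy
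\begin{equation}
\cW\leq\langle h_T\rangle,\qquad h_t=\sum_{k=1}^{t}\frac1k,\quad h_0=0, \label{eq:main}
\end{equation}
for all stopping times. For each first-passage time distribution, we construct an engine that approaches equality, and we show that $\langle h_T\rangle\leq H(T)-\Prob(T>0)$.

Furthermore, we show that a loss of one nat is general. Under detailed balance alone, $\cW\leq H(T)-1+o(1)$ for all stopping times whose distribution varies slowly on the scale of a clock tick. A gap that tends to one nat can be read off from the exact solution of the two-state continuous Maxwell demon in the limit of rare events~\cite{ribezzi,garrahan}. Our results show that no choice of system, stopping rule, or protocol in this class can close it.

The derivation of Eq.~(\ref{eq:main}) borrows from information theory the idea of attaching Poisson arrival times to a sequence of samples, as in the Poisson functional representation of Li and El Gamal~\cite{liElGamal}. For independent samples, Eq.~(\ref{eq:main}) is a direct consequence of that construction, and related estimates on the index of a selected sample appear in Refs.~\cite{goc,li2026}. The new step is a comparison inequality for the correlated states that a physical system visits.

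Section~\ref{sec:setup} specifies the setup. In Sec.~\ref{sec:harm} we obtain Eq.~(\ref{eq:main}) from a fluctuation inequality, and in Sec.~\ref{sec:opt} we show that it is optimal. Section~\ref{sec:diss} gives the bounds on dissipation, and Sec.~\ref{sec:noDB} treats dynamics without detailed balance. Sections~\ref{sec:szilard} and \ref{sec:heat} apply the results to Szilard engines and heat engines. A discussion follows in Sec.~\ref{sec:disc}, and the derivations are collected in the appendices.

\section{System setup: Protocols started at a stopping time}\label{sec:setup}

We adopt the setup of Ref.~\cite{neri2025}. A Markov process on a discrete or continuous state space $\mathcal X$ evolves in a potential $u(x;\lambda)$. Initially $\lambda=\lambda_-$, and the state has the corresponding Gibbs distribution $\mu$. We write $\mu(\psi)$ for the average of a function $\psi$ over $\mu$.

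The demon counts time in ticks of duration $\theta$. We denote by $X_t$, with $t=0,1,2,\ldots$, the state at the $t$-th tick if $\lambda$ is held at $\lambda_-$ forever. We call this the waiting dynamics, and we denote its transition kernel by $q$.

At an almost surely finite stopping time $T\in\{0,1,\ldots\}$, the demon starts a protocol $\lambda(s)$, $s\in[0,\tau]$, that is the same for all values of $T$. The stopping time may depend on the trajectory between the ticks and on the noise in a detector, provided the system is Markovian with respect to this joint history. No work is done before $T$, and we assume that $\langle W\rangle$ exists.

Let
\begin{equation}
\Phi=e^{-\beta(W-\Delta f)},
\end{equation}
so that $\cW=\langle\ln\Phi\rangle$. Let $K(x,\dd\phi)$ be the distribution of $\Phi$ when the protocol is started from the state $x$, and let $g(x)$ be its mean. The only property of the protocol that we use is Jarzynski's relation~\cite{jarzynski},
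\begin{equation}
\mu(g)\leq1. \label{eq:jar}
\end{equation}
We write it as an inequality to allow for hard walls. The Markov property at $T$ and Jensen's inequality give
\begin{equation}
\cW\leq\langle\ln g(X_T)\rangle. \label{eq:jensen}
\end{equation}

We distinguish three conditions on the waiting dynamics, each of which implies the previous one.
\begin{itemize}
\item[(S)] \emph{Stationarity:} $q$ preserves $\mu$.
\item[(DB)] \emph{Detailed balance:} $\mu(\dd x)q(x,\dd x')$ is symmetric in $x$ and $x'$.
\item[(HS)] \emph{Existence of a half step:} $q=RR^\dagger$. Here $R$ is a Markov kernel from $\mathcal X$ to an auxiliary space $\mathcal Y$, and $R^\dagger(y,\dd x)$ is the conditional distribution of $x$ given $y$ under $\mu(\dd x)R(x,\dd y)$.
\end{itemize}
Condition (HS) holds for every continuous-time Markov process with detailed balance, at any resolution $\theta$, since we can take for $R=R^\dagger$ the propagator over a time $\theta/2$. It thus covers overdamped Langevin equations and master equations.

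It also holds for discrete chains that satisfy (DB) and $q(x,x)\geq1/2$. In that case, let $R$ map $x$ to the unordered pair $\{x,x'\}$ with probability $2q(x,x')$ for $x'\neq x$, and to $\{x\}$ otherwise. By detailed balance, $R^\dagger$ picks either element of a pair with probability $1/2$, and so $RR^\dagger=q$.

\section{Harmonic second law for random-time protocols}\label{sec:harm}

Let $\Gamma_t$ be a sum of $t+1$ independent exponential variables of unit mean, independent of the engine. In Appendix~\ref{app:A} we show that, under condition (HS), every stopping time and every protocol satisfy
\begin{equation}
\Prob\left(\Gamma_T\,e^{\beta(W-\Delta f)}>r\right)\geq e^{-r},\qquad r>0. \label{eq:tail}
\end{equation}
In other words, $\Gamma_T/\Phi$ is stochastically larger than a unit exponential variable.

The auxiliary variable can be averaged out. Taking the mean of the decreasing function $\exp(-s\Gamma_T/\Phi)$, we find the integral fluctuation inequalities
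\begin{equation}
\left\langle\left(1+s\,e^{\beta(W-\Delta f)}\right)^{-T-1}\right\rangle\leq\frac1{1+s},\qquad s>0. \label{eq:ift}
\end{equation}
For $T=0$ and $s\to\infty$ they reduce to Eq.~(\ref{eq:jar}).

Taking instead the mean of the logarithm yields $\langle\ln\Gamma_T\rangle-\langle\ln\Phi\rangle\geq-\gamma$, with $\gamma$ Euler's constant. Since $\langle\ln\Gamma_t\rangle=h_t-\gamma$, we arrive at
\begin{equation}
\beta\left(\langle W\rangle-\Delta f\right)\geq-\langle h_T\rangle=-\sum_{t\geq1}\frac{\Prob(T\geq t)}{t}, \label{eq:harm}
\end{equation}
which is Eq.~(\ref{eq:main}). Thus, the $t$-th tick of waiting is worth at most $1/(\beta t)$ of work.

The mechanism behind Eq.~(\ref{eq:tail}) is the following. The demon profits when the system passes through a rare state early. With a half step, each such passage is a transition between two auxiliary states, and it is as frequent as its reverse. Forbidding these transitions therefore leaves the equilibrium distribution intact. By convexity, the system then avoids them with at least the probability that independent samples would.

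Condition (HS) cannot be weakened to (DB) in Eq.~(\ref{eq:harm}). A symmetric two-state system that flips at every tick reaches a given state at $T=0$ or $T=1$ with equal probability, and yields $\cW=\ln2>1/2$. Nevertheless, we show in Appendix~\ref{app:A} that (DB) implies
\begin{equation}
\cW\leq\langle h_{\lfloor T/b\rfloor}\rangle+\ln(b+1) \label{eq:block}
\end{equation}
for each integer $b\geq1$. The difference between $h_{\lfloor t/b\rfloor}+\ln(b+1)$ and $h_t$ vanishes for $t\gg b\gg1$.

\section{Optimal engines for first-passage times}\label{sec:opt}

Consider now a first-passage time
\begin{equation}
T=\min\{t\geq0:X_t\in A\} \label{eq:fp}
\end{equation}
into an arbitrary set $A$, for a dynamics that satisfies (HS). As is familiar from the theory of reversible chains~\cite{keilson}, its distribution is a mixture of geometric distributions,
\begin{equation}
\Prob(T\geq t)=\int_{(0,1]}(1-a)^t\,\omega(\dd a), \label{eq:mix}
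\end{equation}
with $\omega$ a probability measure (see Appendix~\ref{app:B}). Substitution in Eq.~(\ref{eq:harm}) gives
\begin{equation}
\langle h_T\rangle=\int\ln\frac1a\;\omega(\dd a)\leq\ln\left(1+\langle T\rangle\right), \label{eq:hmix}
\end{equation}
where the last step is Jensen's inequality.

For any $\omega$, the following engine attains $\langle h_T\rangle$. Its state is a pair $(a,\sigma)$. The label $a$ has the distribution $\omega$ and is conserved. The bit $\sigma$ is redrawn at each tick, and equals $1$ with probability $a$. The dynamics satisfies (HS), with the half step that forgets $\sigma$, and the first time that $\sigma=1$ has the distribution (\ref{eq:mix}).

At that time, the demon raises the energy of all states with $\sigma=0$, which costs no work, and then lowers it slowly to its original value. This protocol does not depend on $a$ or on $T$, and it extracts $\beta^{-1}\ln(1/a)$ in the quasi-static limit (see Appendix~\ref{app:B}). At fixed $a$, it is the opportunistic two-state demon of Ref.~\cite{garrahan}.

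We conclude that for every distribution $p_T$ of the form (\ref{eq:mix}),
\begin{equation}
\sup\cW=\langle h_T\rangle, \label{eq:sup}
\end{equation}
where the supremum runs over all systems that satisfy (HS), all stopping times with distribution $p_T$, and all protocols. Hence, no function of $p_T$ improves on Eq.~(\ref{eq:harm}) at any first-passage distribution of this class. The same engine saturates Eqs.~(\ref{eq:tail}) and (\ref{eq:ift}) for all $r$ and $s$.

\section{Irreducible dissipation per cycle}\label{sec:diss}

As in Ref.~\cite{neri2025}, we consider a cyclic engine, $\Delta f=0$, whose demon erases its record of $T$ at the Landauer cost~\cite{landauer} $\beta\langle W_{\rm erase}\rangle\geq H(T)$, with $H(T)<\infty$. The net work spent per cycle, $W_{\rm useful}=W+W_{\rm erase}$, then obeys
\begin{equation}
\beta\langle W_{\rm useful}\rangle\geq H(T)-\cW. \label{eq:useful}
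\end{equation}
Equation~(\ref{eq:neri}) says that the right-hand side is nonnegative. We now bound it away from zero.

\subsection{First-passage times}

A geometric distribution with parameter $a$ has the entropy
\begin{equation}
\ln\frac1a-\frac{1-a}{a}\ln(1-a)\geq\ln\frac1a+1-a. \label{eq:geo}
\end{equation}
Since the entropy is concave, Eqs.~(\ref{eq:mix}) and (\ref{eq:hmix}) imply that
\begin{equation}
H(T)\geq\langle h_T\rangle+\Prob(T>0). \label{eq:gap}
\end{equation}
Thus, for first-passage engines that satisfy (HS),
\begin{equation}
\beta\langle W_{\rm useful}\rangle\geq H(T)-\langle h_T\rangle\geq1-\mu(A). \label{eq:dissfp}
\end{equation}
By Eq.~(\ref{eq:sup}), the first inequality is optimal for each $p_T$. The second shows that an engine with a rare target loses nearly a full unit of thermal energy per cycle, however slow its work stroke is.

\subsection{General stopping times}

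For other stopping times, $\langle h_T\rangle$ can exceed $H(T)$, for example when $T$ includes a long fixed delay. To cover such cases, we introduce the total downward variation of the distribution,
\begin{equation}
V=\sum_{t\geq0}\left[p_T(t)-p_T(t+1)\right]_+\in(0,1], \label{eq:V}
\end{equation}
where $[z]_+=\max\{z,0\}$. In Appendix~\ref{app:C} we show that, under condition (DB) alone, every stopping time and every protocol satisfy
\begin{equation}
\cW\leq H(T)-1+V\left(2+3\ln\frac1V\right). \label{eq:onenat}
\end{equation}

For a unimodal distribution, $V=\max_tp_T(t)$. Moreover, if $T=\lceil T_{\rm c}/\theta\rceil$ is the clock reading of a continuous stopping time $T_{\rm c}$ with an arbitrary density $\rho$, then
\begin{equation}
V\leq\int_0^\infty|\rho(s)-\rho(s+\theta)|\,\dd s,
\end{equation}
which vanishes for $\theta\to0$ because translations are continuous in $L^1$. For all such engines, Eqs.~(\ref{eq:useful}) and (\ref{eq:onenat}) give
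\begin{equation}
\liminf_{\theta\to0}\beta\langle W_{\rm useful}\rangle\geq1. \label{eq:one}
\end{equation}

The constant $1$ in Eq.~(\ref{eq:onenat}) is the best possible. Indeed, the engine of Sec.~\ref{sec:opt} with a single value of $a$ has $V=a$ and, by Eq.~(\ref{eq:geo}), approaches $\cW=H(T)-1+O(a)$.

\section{Waiting dynamics without detailed balance}\label{sec:noDB}

Suppose now that only condition (S) holds, as is the case for inertial particles. List the possible values $t_1,t_2,\ldots$ of $T$ in order of decreasing probability. In Appendix~\ref{app:D} we show that
\begin{equation}
\cW\leq\Lambda(T):=\sum_{k\geq1}p_T(t_k)\,c_k, \label{eq:layer}
\end{equation}
where $c_k=k\ln k-(k-1)\ln(k-1)$. The functional $\Lambda$ is the discrete layered entropy, introduced by Li in the context of data compression~\cite{li2025}.

To compare it with $H(T)$, write $p_T$ as a mixture of the uniform distributions on $\{t_1,\ldots,t_n\}$, with weights $m_n=n[p_T(t_n)-p_T(t_{n+1})]$. Then
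\begin{equation}
\Lambda(T)=\sum_{n\geq1}m_n\ln n\leq H(T) \label{eq:layer2}
\end{equation}
by concavity of the entropy. For finite $H(T)$, the inequality is strict unless $T$ is uniform on its support. Hence Eq.~(\ref{eq:layer}) improves on Eq.~(\ref{eq:neri}) for every nonuniform distribution, without further assumptions.

The bound is optimal within the class (S) whenever $p_T(t)$ is nonincreasing. This includes all first-passage times (\ref{eq:fp}), as stationarity gives $p_T(t)-p_T(t+1)=\Prob(X_0\in A,\,X_1,\ldots,X_t\notin A,\,X_{t+1}\in A)$.

To attain it, place a particle with probability $m_n$ at a uniformly chosen site of a ring of $n$ sites. Let it advance one site per tick while the demon waits, and mark one target site on each ring. The first-passage time has the distribution $p_T$. With thermalisation within each ring during the work stroke, the protocol of Sec.~\ref{sec:opt} extracts $\beta^{-1}\ln n$ on the $n$-th ring, so that $\cW\to\Lambda(T)$.

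For a single ring, $\Lambda(T)=H(T)$. A ballistic random-time engine can therefore be reversible, and the loss in Eq.~(\ref{eq:one}) is a consequence of detailed balance.

\section{Random-time Szilard engines}\label{sec:szilard}

We apply the bounds to the two engines of Ref.~\cite{neri2025}, in which a wall is inserted when a diffusing particle reaches the end of a box.

Take first the lattice engine with two sites and hopping probability $p_0/2\leq1/2$. Here $\Prob(T\geq t)=\frac12(1-p_0/2)^{t-1}$ for $t\geq1$, and thus
\begin{equation}
\cW\leq\langle h_T\rangle=\frac{\ln(2/p_0)}{2-p_0}.
\end{equation}
For $p_0=1$, the engine gains $\cW=\ln2$, while $H(T)=2\ln2$. Measured against the entropy bound, it is only half efficient. Since $\langle h_T\rangle=\ln2$, it is in fact optimal: no overdamped system with this waiting time distribution yields more work.

In the continuous engine, a Brownian particle with diffusivity $D$ moves in a box of length $\ell$, and $T$ is the first tick after it touches one end. The first-passage density given in Ref.~\cite{neri2025} shows that $T-1$ has a distribution of the form (\ref{eq:mix}), with atoms and weights
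\begin{equation}
a_n=1-e^{-(n+1/2)^2\pi^2\zeta},\qquad \omega_n=\frac{2}{\pi^2(n+1/2)^2},
\end{equation}
where $n\geq0$ and $\zeta=D\theta/\ell^2$. Using $h_T=h_{T-1}+1/T$ and applying Eq.~(\ref{eq:gap}) to $T-1$, we obtain, for any protocol,
\begin{align}
\cW&\leq-\sum_{n\geq0}\omega_n\ln a_n+\langle1/T\rangle\nonumber\\
&\leq H(T)-1+p_T(1)+\langle1/T\rangle.
\end{align}
The last two terms vanish for $\zeta\to0$, in agreement with Eq.~(\ref{eq:one}).

\section{Efficiency of heat engines with a randomly timed step}\label{sec:heat}

Consider a cycle that starts in equilibrium, waits until $T$ in contact with one reservoir, and then runs a fixed protocol involving a hot and a cold reservoir. We assume that the final state again has the distribution $\mu$, with $\ln\mu$ integrable. Let $Q_{\rm h}$ and $Q_{\rm c}$ be the heats released to the reservoirs over the whole cycle.

Define $\Sigma$ as the entropy flow to the reservoirs during the protocol, plus $\ln\mu$ at its initial state, minus $\ln\mu$ at its final state. The integral fluctuation theorem~\cite{seifert} gives Eq.~(\ref{eq:jar}) for $\Phi=e^{-\Sigma}$. Hence, under (HS), we have $\langle\Sigma\rangle\geq-\langle h_T\rangle$.

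The entropy flow during the wait equals $\ln\mu(X_T)-\ln\mu(X_0)$. Adding the two stages, we find
\begin{equation}
\beta_{\rm c}\langle Q_{\rm c}\rangle+\beta_{\rm h}\langle Q_{\rm h}\rangle=\langle\Sigma\rangle\geq-\langle h_T\rangle.
\end{equation}
We now use the first law, $\langle W\rangle=\langle Q_{\rm c}\rangle+\langle Q_{\rm h}\rangle$, and the erasure cost $\langle W_{\rm erase}\rangle\geq H(T)/\beta_{\rm c}$. For $\langle Q_{\rm h}\rangle<0$, this gives
\begin{equation}
\eta=\frac{\langle W_{\rm useful}\rangle}{\langle Q_{\rm h}\rangle}\leq1-\frac{\beta_{\rm h}}{\beta_{\rm c}}-\frac{H(T)-\langle h_T\rangle}{\beta_{\rm c}|\langle Q_{\rm h}\rangle|}.
\end{equation}
Reference~\cite{neri2025} recovers the Carnot bound for engines with a randomly timed step. By Eq.~(\ref{eq:gap}), first-passage engines of the present type stay below it by at least $\Prob(T>0)/(\beta_{\rm c}|\langle Q_{\rm h}\rangle|)$.

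\section{Discussion}\label{sec:disc}

The cost of erasing a random time and the work that it can buy are different functions of its distribution. For first-passage times, we have determined the latter exactly. It equals $\langle h_T\rangle$ for overdamped dynamics, and $\Lambda(T)$ when the waiting dynamics is only required to preserve equilibrium. Both can be evaluated from a histogram of waiting times. As the derivations apply to any function $g\geq0$ with $\mu(g)\leq1$, they also bound the relative entropy of $X_T$ with respect to $\mu$.

The improvement over Eq.~(\ref{eq:neri}) relies on the protocol being the same for every $T$. A demon that may select a different protocol for each $T$ can encode the state of a slow system in its choice of $T$. It is then an ordinary Szilard demon, for which the entropy bound is tight.

Our optimality statements concern the best system for a given $p_T$, and a particular system may yield much less. The bounds on $W_{\rm useful}$ assume, as in Ref.~\cite{neri2025}, that the record of $T$ is erased without the help of side information. Two questions remain open. We have not determined the exact supremum under (HS) for distributions that are not of the form (\ref{eq:mix}). We also do not know whether the correction in Eq.~(\ref{eq:onenat}) can be replaced by one that vanishes with $\max_tp_T(t)$ when $p_T$ oscillates from tick to tick.

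\appendix

\section{Derivation of Eqs.~(\ref{eq:tail}) and (\ref{eq:block})}\label{app:A}

\subsection{Comparison with a Poisson process}

Let $Y_0$ have the distribution $\nu$ on a space $\mathcal Y$. Given the past, draw the next state $Y_{k+1}$ and a mark $\Phi_k\geq0$ from a kernel $\kappa(Y_k;\dd y',\dd\phi)$. Let $\Gamma_0<\Gamma_1<\cdots$ be the arrival times of an independent Poisson process of unit rate.

\begin{lemma}\label{lem:1}
Assume that $\nu(\dd y)\kappa(y;\dd y',\dd\phi)$ is symmetric in $y$ and $y'$, and that $\langle\Phi_0\rangle\leq m<\infty$. Then, for all $r>0$,
\begin{equation}
\Prob\left(\Gamma_k>r\Phi_k\ \text{for all } k\geq0\right)\geq e^{-rm}. \label{eq:void}
\end{equation}
\end{lemma}

\begin{proof}
Define the kernel of the transitions that are allowed at time $s$, and the rate of the forbidden ones, by
\begin{align}
\kappa_s(y,\dd y')&=\kappa(y;\dd y',\{\phi:r\phi<s\}),\\
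k_s(y)&=1-\kappa_s(y,\mathcal Y).
\end{align}
Let $P(\bar s)$ be the probability that $\Gamma_k>r\Phi_k$ for all $k$ with $\Gamma_k\leq\bar s$. Summing over the number and the times of the arrivals,
\begin{align}
P(\bar s)={}&\sum_{n\geq0}\int_{0<s_1<\cdots<s_n<\bar s}\dd s_1\cdots\dd s_n\nonumber\\
&\times\int e^{-\bar s}\,\nu(\dd y_0)\prod_{j=1}^n\kappa_{s_j}(y_{j-1},\dd y_j). \label{eq:dyson}
\end{align}

Let $\tilde Y_s$ be the jump process that starts from $\nu$ and has the time-dependent rates $\kappa_s$, where jumps from a state to itself are counted. Its path measure is the integrand of Eq.~(\ref{eq:dyson}), with $e^{-\bar s}$ replaced by $\exp\{-\int_0^{\bar s}[1-k_s(\tilde Y_s)]\dd s\}$. Therefore
\begin{equation}
P(\bar s)=\left\langle\exp\left(-\int_0^{\bar s}k_s(\tilde Y_s)\,\dd s\right)\right\rangle. \label{eq:FK}
\end{equation}

By assumption, $\nu(\dd y)\kappa_s(y,\dd y')$ is symmetric for each $s$, so $\nu$ solves the master equation of $\tilde Y$. The solution is unique because the rates are bounded by $1$. Thus $\tilde Y_s$ has the distribution $\nu$ at all times, and $\langle k_s(\tilde Y_s)\rangle=\Prob(r\Phi_0\geq s)$. Jensen's inequality applied to Eq.~(\ref{eq:FK}) gives
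\begin{equation}
\ln P(\bar s)\geq-\int_0^\infty\Prob(r\Phi_0\geq s)\,\dd s\geq-rm.
\end{equation}
The limit $\bar s\to\infty$ yields Eq.~(\ref{eq:void}).
\end{proof}

The event in Eq.~(\ref{eq:void}) involves only the marks and the arrival times, and it refers to all $k$ at once. Let $J$ be any finite random index that is defined together with the marks, independently of the Poisson process. Then
\begin{equation}
\Prob(\Gamma_J/\Phi_J>r)\geq e^{-rm}. \label{eq:index}
\end{equation}
An exponential variable of rate $m$ has the mean logarithm $-\gamma-\ln m$, and $\langle\ln\Gamma_k\rangle=h_k-\gamma$. Hence, if $\langle h_J\rangle<\infty$,
\begin{equation}
\langle\ln\Phi_J\rangle\leq\langle h_J\rangle+\ln m. \label{eq:logindex}
\end{equation}

\subsection{Dynamics with a half step}

Given the entire waiting process and $T$, draw for each tick $t$ an independent mark $\Phi_t$ from $K(X_t,\cdot)$. This mark is the outcome of a virtual run of the protocol started at $t$. By the Markov property at the stopping time, $(T,\Phi_T)$ has the same distribution as the physical pair $(T,\Phi)$.

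Under (HS), the sequence of marks can also be generated as follows. Let $\nu=\mu R$ and draw $Y_0$ from $\nu$. Then, for $k=0,1,\ldots$, draw $X_k$ from $R^\dagger(Y_k,\cdot)$, followed independently by $Y_{k+1}$ from $R(X_k,\cdot)$ and $\Phi_k$ from $K(X_k,\cdot)$.

The resulting chain $X_k$ is stationary and has the kernel $RR^\dagger=q$, as required. The triple $(Y_0,Y_1,\Phi_0)$ has the distribution
\begin{equation}
\int\mu(\dd x)\,R(x,\dd y)\,R(x,\dd y')\,K(x,\dd\phi),
\end{equation}
which is symmetric in $y$ and $y'$. By Eq.~(\ref{eq:jar}), Lemma~\ref{lem:1} applies with $m=1$. Equations~(\ref{eq:index}) and (\ref{eq:logindex}) with $J=T$ are then Eqs.~(\ref{eq:tail}) and (\ref{eq:harm}).

\subsection{General dynamics with detailed balance}

Fix $b\geq1$, and set
\begin{equation}
Y_k=X_{kb},\qquad\Phi_k=\max_{0\leq j\leq b}g(X_{kb+j}).
\end{equation}
Under (DB), reversing the block $(X_0,\ldots,X_b)$ preserves its distribution. It exchanges $Y_0$ and $Y_1$, and leaves $\Phi_0$ unchanged. Bounding the maximum by the sum, we can apply Lemma~\ref{lem:1} with $m=b+1$. For $J=\lfloor T/b\rfloor$ we have $g(X_T)\leq\Phi_J$, and so Eqs.~(\ref{eq:jensen}) and (\ref{eq:logindex}) give Eq.~(\ref{eq:block}).

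\section{First-passage distributions and the optimal protocol}\label{app:B}

\subsection{Derivation of Eq.~(\ref{eq:mix})}

Regard $R$ as a contraction from $L^2(\nu)$ to $L^2(\mu)$, whose adjoint is $R^\dagger$. Let $\one_B$ denote multiplication by the indicator function of the complement $B$ of $A$. The operator $\mathcal K=R^\dagger\one_BR$ is self-adjoint with spectrum in $[0,1]$. Since $RR^\dagger=q$ and $R1=1$,
\begin{equation}
\Prob(T\geq t)=\Prob(X_0,\ldots,X_{t-1}\in B)=\nu(\mathcal K^t1).
\end{equation}
The spectral theorem gives Eq.~(\ref{eq:mix}), with $\omega$ the spectral measure of $1-\mathcal K$ for the constant function $1$. It has no atom at $a=0$ because $T$ is finite.

\subsection{Work of the optimal engine}

Let $u(a,\sigma;\lambda)=u(a,\sigma;0)+\lambda(1-\sigma)$, with $\lambda_-=0$. At each tick, $\sigma$ is redrawn from the Gibbs distribution at fixed $a$. The probability of $\sigma=0$ is then
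\begin{equation}
\varrho_a(\lambda)=\frac{(1-a)e^{-\beta\lambda}}{a+(1-a)e^{-\beta\lambda}}.
\end{equation}
At time $T$, the demon sets $\lambda=n\epsilon$, at no cost since $\sigma=1$. It then repeats $n$ times the following step: wait one tick and lower $\lambda$ by $\epsilon$. The protocol is cyclic, and for $\epsilon=n^{-1/2}$ and $n\to\infty$,
\begin{equation}
-\langle W|a\rangle=\epsilon\sum_{j=1}^n\varrho_a(j\epsilon)\to\int_0^\infty\varrho_a(\lambda)\,\dd\lambda=\frac1\beta\ln\frac1a.
\end{equation}
The sums are nonnegative, so Fatou's lemma and Eq.~(\ref{eq:hmix}) give $\liminf_n\cW\geq\langle h_T\rangle$. Together with Eq.~(\ref{eq:harm}), this proves Eq.~(\ref{eq:sup}).

At fixed $a$, the extracted work is a sum of independent terms with values in $\{0,\epsilon\}$. Its variance is therefore at most $\epsilon|\langle W|a\rangle|$, and $\Phi\to1/a$ in probability. Also at fixed $a$, the variable $\Gamma_T$ is a geometric sum of exponentials, and is thus exponential with rate $a$. Hence $\Gamma_T/\Phi$ converges in distribution to a unit exponential, and Eqs.~(\ref{eq:tail}) and (\ref{eq:ift}) become equalities.

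\section{Derivation of Eq.~(\ref{eq:onenat})}\label{app:C}

\subsection{Avoiding a moving target}

The following estimate takes the place of Lemma~\ref{lem:1} when there is no half step and the target changes arbitrarily with time. For a fixed target, it is closely related to the inequality of Blakley and Roy for symmetric nonnegative matrices~\cite{blakley}.

\begin{lemma}\label{lem:2}
Assume (DB). Let $A_0,A_1,\ldots$ be subsets of $\mathcal X$, and define
\begin{align}
S&=\Prob(X_t\notin A_t\ \text{for all } t\geq0),\nonumber\\
N&=\sum_{t\geq0}\mu(A_t),\qquad G=\sum_{t\geq0}\mu(A_t\setminus A_{t+1}).
\end{align}
If $N<\infty$, then for all $\delta>0$, with $L=\ln(1+1/\delta)$,
\begin{equation}
\ln\frac{S+\delta}{1+\delta}\geq-N-2LG. \label{eq:lem2}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $A_t$ is empty for $t>n$, and let $B_t$ be the complement of $A_t$. Set $\psi_{-1}=1$ and $\psi_t=\one_{B_t}\,q\psi_{t-1}$, where $q$ acts on functions. By detailed balance, $\psi_t$ is the density, relative to $\mu$, of the position $X_t$ on the event that all targets up to time $t$ have been avoided. In particular, $0\leq\psi_t\leq1$ and $\mu(\psi_{n+1})=S$. Define
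\begin{equation}
v_t=\frac{\psi_t+\delta}{1+\delta},\qquad d_t=\one_{B_t}\,q\one_{B_t},
\end{equation}
so that $-L\leq\ln v_t\leq0$.

On $B_t$ we have $v_t=qv_{t-1}\geq q(\one_{B_t}v_{t-1})$. Where $d_t>0$, we apply Jensen's inequality to the kernel $q$ conditioned on $B_t$, and obtain
\begin{equation}
d_t\ln v_t\geq d_t\ln d_t+\one_{B_t}\,q(\one_{B_t}\ln v_{t-1}). \label{eq:step}
\end{equation}
Where $d_t=0$, both sides vanish.

We average Eq.~(\ref{eq:step}) over $\mu$. By detailed balance, the last term becomes $\mu(d_t\ln v_{t-1})$. From $z\ln z\geq z-1$ on $B_t$, we get $\mu(d_t\ln d_t)\geq-\mu(\one_{B_t}q\one_{A_t})\geq-\mu(A_t)$. Thus,
\begin{equation}
\mu(d_t\ln v_t)\geq\mu(d_t\ln v_{t-1})-\mu(A_t). \label{eq:step2}
\end{equation}

For $t\geq1$, let $C=A_{t-1}\setminus A_t$. If two states both lie in $B_t$ but not both in $B_{t-1}$, then one of them lies in $C$. Hence $[d_t-d_{t-1}]_+\leq\one_C+q\one_C$, and
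\begin{equation}
\mu(d_t\ln v_{t-1})\geq\mu(d_{t-1}\ln v_{t-1})-2L\mu(C). \label{eq:step3}
\end{equation}

Iterating Eqs.~(\ref{eq:step2}) and (\ref{eq:step3}) from $t=0$ to $t=n+1$, with $v_{-1}=1$ and $d_{n+1}=1$, we find $\mu(\ln v_{n+1})\geq-N-2LG$. Since $\mu(\ln v_{n+1})\leq\ln\mu(v_{n+1})$, Eq.~(\ref{eq:lem2}) follows.

For an infinite sequence, truncate at $n$. This does not increase $N$, and it increases $G$ by at most $\mu(A_n)$, which tends to zero. The survival probabilities converge to $S$.
\end{proof}

\subsection{Bound on the work}

Let $H(T)<\infty$, and define $M=\sup_tp_T(t)g(X_t)$. Equation~(\ref{eq:jensen}) gives
\begin{equation}
\cW\leq H(T)+\langle\ln M\rangle. \label{eq:M}
\end{equation}
Bounding the supremum by the sum, we have $\langle M\rangle\leq1$, and so $\langle\ln M\rangle\leq0$. This recovers Eq.~(\ref{eq:neri}), and it proves Eq.~(\ref{eq:onenat}) for $V>1/2$.

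For $y>0$, apply Lemma~\ref{lem:2} to the sets
\begin{equation}
A_t(y)=\{x:p_T(t)g(x)>y\}.
\end{equation}
Then $S(y)=\Prob(M\leq y)$, and $N(y)\leq1/y$ by Markov's inequality. Integrating over the level $y$ and using Eq.~(\ref{eq:jar}),
\begin{equation}
\int_0^\infty N(y)\,\dd y\leq1,\qquad\int_0^\infty G(y)\,\dd y\leq V. \label{eq:NG}
\end{equation}
The union bound $1-S(y)\leq N(y)$ yields
\begin{align}
\langle\ln M\rangle&=\int_1^\infty\frac{1-S(y)}{y}\,\dd y-\int_0^1\frac{S(y)}{y}\,\dd y\nonumber\\
&\leq1-\int_0^1\left[N(y)+\frac{S(y)}{y}\right]\dd y.
\end{align}
Inserting the lower bound on $N(y)$ from Eq.~(\ref{eq:lem2}), we get
\begin{align}
\langle\ln M\rangle\leq{}&1+2LV-\ln(1+\delta)\nonumber\\
&-\int_0^1\left[\frac{S(y)}{y}-\ln\left(S(y)+\delta\right)\right]\dd y.
\end{align}

Take $\delta\leq1$. The minimum of the integrand over $S\geq0$ is $1-\delta/y-\ln y$ for $y\geq\delta$, and $-\ln\delta$ for $y<\delta$. The integral is therefore at least $2-2\delta-\delta\ln(1/\delta)$. Choosing $\delta=V$, we find
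\begin{equation}
\langle\ln M\rangle\leq-1+2V+3V\ln\frac1V+(2V-1)\ln(1+V).
\end{equation}
For $V\leq1/2$ the last term is nonpositive, and Eq.~(\ref{eq:onenat}) follows from Eq.~(\ref{eq:M}).

\section{Derivation of Eq.~(\ref{eq:layer})}\label{app:D}

The sequence $c_k$ is increasing, and $\sum_{k\leq n}c_k=n\ln n$. Hence, for all $z>0$,
\begin{equation}
\sum_{k\geq1}[\ln z+1-c_k]_+=\max_{n\geq0}\,n\left(1+\ln\frac zn\right)\leq z, \label{eq:dual}
\end{equation}
where the $n=0$ term is zero and we have used $1+\ln(z/n)\leq z/n$. For $z=0$ the sum vanishes.

Let $J$ be the rank of $T$, so that $T=t_J$. For each realisation,
\begin{equation}
\ln g(X_T)+1-c_J\leq\sum_{k}\left[\ln g(X_{t_k})+1-c_k\right]_+.
\end{equation}
Under (S), each $X_{t_k}$ has the distribution $\mu$. By Eq.~(\ref{eq:dual}), the mean of the right-hand side is thus at most $\mu(g)\leq1$. It follows that $\langle\ln g(X_T)\rangle\leq\langle c_J\rangle=\Lambda(T)$, and Eq.~(\ref{eq:jensen}) completes the derivation.

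\begin{thebibliography}{99}

\bibitem{neri2020} I. Neri, Second law of thermodynamics at stopping times, Phys. Rev. Lett. \textbf{124}, 040601 (2020).

\bibitem{manzano} G. Manzano, D. Subero, O. Maillet, R. Fazio, J. P. Pekola, and \'E. Rold\'an, Thermodynamics of gambling demons, Phys. Rev. Lett. \textbf{126}, 080603 (2021).

\bibitem{ribezzi} M. Ribezzi-Crivellari and F. Ritort, Large work extraction and the Landauer limit in a continuous Maxwell demon, Nat. Phys. \textbf{15}, 660 (2019).

\bibitem{garrahan} J. P. Garrahan and F. Ritort, Generalized continuous Maxwell demons, Phys. Rev. E \textbf{107}, 034101 (2023).

\bibitem{schmitt} R. K. Schmitt \emph{et al.}, Information-to-work conversion in single-molecule experiments: From discrete to continuous feedback, Phys. Rev. E \textbf{107}, L052104 (2023).

\bibitem{archambault} A. Archambault, C. Crauste-Thibierge, A. Imparato, C. Jarzynski, S. Ciliberto, and L. Bellon, Information engine fueled by first-passage times, arXiv:2407.17414.

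\bibitem{neri2025} I. Neri, Thermodynamic cost of random-time protocols, arXiv:2506.07175.

\bibitem{esposito} M. Esposito and C. Van den Broeck, Second law and Landauer principle far from equilibrium, Europhys. Lett. \textbf{95}, 40004 (2011).

\bibitem{ashida} Y. Ashida, K. Funo, Y. Murashita, and M. Ueda, General achievable bound of extractable work under feedback control, Phys. Rev. E \textbf{90}, 052125 (2014).

\bibitem{potts} P. P. Potts and P. Samuelsson, Detailed fluctuation relation for arbitrary measurement and feedback schemes, Phys. Rev. Lett. \textbf{121}, 210603 (2018).

\bibitem{imparato} A. Imparato, Quantum fluctuation relations in first-detection processes, arXiv:2608.06194.

\bibitem{liElGamal} C. T. Li and A. El Gamal, Strong functional representation lemma and applications to coding theorems, IEEE Trans. Inf. Theory \textbf{64}, 6967 (2018).

\bibitem{goc} D. Goc and G. Flamich, On channel simulation with causal rejection samplers, in \emph{Proc. IEEE International Symposium on Information Theory} (2024).

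\bibitem{li2026} C. T. Li, The optimal constant for one-shot channel simulation and strong functional representation lemma, arXiv:2611.13397.

\bibitem{jarzynski} C. Jarzynski, Nonequilibrium equality for free energy differences, Phys. Rev. Lett. \textbf{78}, 2690 (1997).

\bibitem{keilson} J. Keilson, \emph{Markov Chain Models: Rarity and Exponentiality} (Springer, New York, 1979).

\bibitem{landauer} R. Landauer, Irreversibility and heat generation in the computing process, IBM J. Res. Dev. \textbf{5}, 183 (1961).

\bibitem{li2025} C. T. Li, Discrete layered entropy, conditional compression and a tighter strong functional representation lemma, arXiv:2501.13736.

\bibitem{seifert} U. Seifert, Stochastic thermodynamics, fluctuation theorems and molecular machines, Rep. Prog. Phys. \textbf{75}, 126001 (2012).

\bibitem{blakley} G. R. Blakley and P. Roy, A H\"older type inequality for symmetric matrices with nonnegative entries, Proc. Amer. Math. Soc. \textbf{16}, 1244 (1965).

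\end{thebibliography}

\end{document}
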